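# Exact goodness-of-fit testing for the $p_1$ model in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** How to test the fit of the $p_1$ model has been an open problem since the model was introduced. The canonical exact test compares the observed network with a uniformly random directed graph having the same out-degrees, in-degrees and number of mutual dyads. No polynomial bound has been available for the Markov chains used to sample this distribution. We show that two elementary moves connect all such graphs and satisfy a Poincaré inequality, under a single condition on the observed degrees and mutual count. For bounded node parameters, the condition holds from bounded expected degree up to a small constant density, even under strong reciprocity. The relaxation time is then linear in the number of edges, which is optimal for local moves. The exact conditional $p$-value of any efficiently computable statistic can therefore be approximated in polynomial time. We also give a statistic whose exact test detects departures from the model at the minimax rate in operator norm, up to a factor $\log n$, at densities between $(\log n)/n$ and $o(n^{-1/3})$.

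## 1 Introduction

In the $p_1$ model of Holland and Leinhardt (1981), a directed graph $x$ on $n$ nodes has probability
$$
\mathbb P_\Theta(X=x)\propto\exp\Big\{\rho M+\theta x_{++}+\sum_{i}\alpha_ix_{i+}+\sum_{j}\beta_jx_{+j}\Big\}. \tag{1}
$$
Here $M$ counts mutual dyads, $x_{++}$ counts directed edges, and $x_{i+}$ and $x_{+j}$ are out- and in-degrees. The vector $\Theta$ collects the $2n+2$ parameters.

Goldenberg et al. (2010) name as a major problem of this model "*the lack of standard asymptotics to assist in the development of goodness-of-fit procedures*". Inference within the model has recently advanced. Feng, Tian and Yan (2026) constructed consistent and asymptotically normal triple-dyad ratio estimators. Feng, Jin, Tian and Yan (2026) obtained optimal estimators and tests for $\rho$, and Yan, Li and Zhang (2026) studied penalized likelihood. These works assume the model rather than test it. The goodness-of-fit tests of Jin et al. (2025) concern undirected block models, whose mean matrices have low rank.

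In principle, no asymptotics are needed. Let $\mathcal F$ be the *fiber* of the observed graph, that is, the set of directed graphs with the same out-degrees, in-degrees and value of $M$. Under (1), the conditional law of $X$ on its fiber is uniform, whatever $\Theta$ is. This distribution goes back to the work of Holland and Leinhardt (1976) on the triad census, and the difficulty has always been to compute with it. Snijders (1991) used importance sampling, and McDonald, Smith and Forster (2007) used Markov chains. Following Diaconis and Sturmfels (1998), Petrović, Rinaldo and Fienberg (2010) studied the Markov bases of the model, and Gross, Petrović and Stasi (2017) generated moves dynamically. To our knowledge, none of these methods has a polynomial guarantee.

Much more is known when only degrees are fixed. Rapid mixing of the switch chain was studied by Kannan, Tetali and Vempala (1999). It was proved for directed graphs with maximum degree at most a constant times $\sqrt{x_{++}}$ by Greenhill and Sfragara (2018), and for binary matrices with arbitrary margins by Fu, Qin and Wang (2026). Tikhomirov and Youssef (2023) found the optimal relaxation time for regular bipartite graphs of degree at most $n^c$. Fixing $M$ couples $x_{ij}$ with $x_{ji}$ and changes the problem. Even deciding whether a fiber is nonempty becomes NP-complete (Jiang, Zhang and Towsley, 2015). Sampling with fixed degrees and rejecting the wrong values of $M$ does not help, since under strong reciprocity the acceptance probability is exponentially small.

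We solve the sampling problem for sparse networks. Two moves, involving four and five nodes, connect every fiber that satisfies the observable condition (2) below. The resulting chain mixes in polynomial time from every starting graph. Uniformity in the starting graph matters, because the power of a test concerns graphs that were not generated by the model. The same Poincaré inequality that bounds the running time also gives concentration on the fiber, from which we derive the power of the exact test. No parameter has to be estimated consistently, and the maximum likelihood estimate need not exist.

The proof bounds the square of the generator from below, following the Bochner method of Boudou et al. (2006) and the three-particle argument of Caputo (2008). That method controls only nonzero eigenvalues and gives no connectivity. We obtain connectivity under switches from the eigenvalue bound itself, by imposing the constraints one dyad at a time. The second obstacle is that the law of the graph of mutual dyads has no explicit form. We avoid computing it by comparing its generator with the generator on the whole fiber.

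Section 2 describes the chain, and Section 3 states its mixing properties. Section 4 treats the goodness-of-fit test, and Section 5 discusses what remains open. Complete proofs are in the Supplementary Material that follows.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They are absolute, except that they may depend on $B$ in statements involving that constant. For a matrix, $\|\cdot\|$ is the operator norm. For a vector or a function on $\mathcal F$, $\|\cdot\|_2$ is the Euclidean or $L^2$ norm. Unless stated otherwise, $\mathbb E$ and $\mathrm{Var}$ refer to the uniform law on $\mathcal F$.

## 2 Method of switches and exchanges

For $i\ne j$, let $I^{ab}_{ij}$ indicate that $(x_{ij},x_{ji})=(a,b)$, and put $I_{ii}^{ab}=0$. We call an asymmetric dyad an *arc*, written $i\to j$, and a mutual dyad a *mutual edge*, written $i\leftrightarrow j$. Both are *links*. Their adjacency matrices are $A=(I^{10}_{ij})$ and $H=(I^{11}_{ij})$. Every graph in $\mathcal F$ has $M$ mutual edges and $N=x_{++}-2M$ arcs.

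A pair of nodes is *null* if the nodes are distinct and no link joins them. An *end* is a mutual edge with one of its nodes marked. A *path* with centre $j$ is a pair of arcs $k\to j\to k'$. Write
$$
m_i=\sum_jH_{ij},\qquad r_i=x_{i+}-m_i,\qquad s_i=x_{+i}-m_i,\qquad g_i=r_is_i,\qquad G=\sum_ig_i .
$$
Thus $g_i$ counts the paths with centre $i$. These quantities vary over the fiber.

We use two moves, for which no novelty is claimed.

- A **switch** replaces two arcs $i\to j$ and $k\to l$ by $i\to l$ and $k\to j$. Its *targets* are the pairs $\{i,l\}$ and $\{k,j\}$.
- An **exchange** takes the end $i$ of $i\leftrightarrow l$ and a path $k\to j\to k'$, and replaces them by $j\leftrightarrow l$ and $k\to i\to k'$. Its targets are $\{j,l\}$, $\{k,i\}$ and $\{i,k'\}$.

A move is *allowed* if all its targets are null, and *blocked* otherwise. An allowed move involves distinct nodes, stays in $\mathcal F$, and is undone by an allowed move of the same kind.

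**Algorithm 1** (one step of the chain). Let $W=\sum_jx_{j+}x_{+j}$.

1. With probability $1/2$, do nothing.
2. With probability $1/4$, choose two distinct arcs uniformly and switch them if this is allowed.
3. With probability $1/4$, choose an end uniformly, if there is one. Choose a node $j$ with probability $x_{j+}x_{+j}/W$, and uniformly choose an in-neighbour $k$ and an out-neighbour $k'$ of $j$. If $k\to j\to k'$ is a path and the exchange is allowed, perform it.

The chain is symmetric, and a step inspects a bounded number of dyads.

The switch is closely related to the estimator of Feng, Tian and Yan (2026). The numbers of allowed switches that create and that destroy the arc $i\to j$ are
$$
I^{00}_{ij}\sum_{k,l}I^{10}_{il}I^{00}_{kl}I^{10}_{kj}
\qquad\text{and}\qquad
I^{10}_{ij}\sum_{k,l}I^{00}_{il}I^{10}_{kl}I^{00}_{kj}.
$$
The two sums are the counts that form their triple-dyad ratio.

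## 3 Mixing properties of the chain

Put $u_i=\min(x_{i+},x_{+i})$ and $d=\max_i(x_{i+}+x_{+i})$, and assume $d\ge1$. Define
$$
\Pi=\min\Big\{\sum_i(x_{i+}-k_i)(x_{+i}-k_i):\ k_i\in\{0,\ldots,u_i\},\ \sum_ik_i=2M\Big\}.
$$
Every graph in the fiber has at least $\Pi$ paths. Our only condition is
$$
\Pi\ge Kd^3, \tag{2}
$$
where $K$ is a sufficiently large absolute constant. It depends on the sufficient statistics alone. With $U=\sum_iu_i-2M=\sum_i\min(r_i,s_i)$, we have
$$
\max(U,\,U^2/n)\le\Pi\le Nd. \tag{3}
$$
The first inequality holds because the $i$th term in the definition of $\Pi$ is at least $(u_i-k_i)^2$. In particular, (2) implies $N\ge Kd^2$.

For a function $f$ on $\mathcal F$ and a move $\gamma$, let $\nabla_\gamma f$ be the change in $f$ caused by $\gamma$, set to zero if $\gamma$ is blocked. Define
$$
L_1f=\sum_{\text{switches }\gamma}\nabla_\gamma f,\qquad
L_2f=\sum_{\text{exchanges }\gamma}\nabla_\gamma f,\qquad
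\mathcal E_k(f)=-\mathbb E[fL_kf].
$$
Both generators are self-adjoint, and $\mathcal E_k(f)=\frac12\mathbb E\sum_\gamma(\nabla_\gamma f)^2$, with the sum over moves of the corresponding kind.

**Theorem 1.** *Suppose that (2) holds. Then every $f:\mathcal F\to\mathbb R$ satisfies*
$$
\mathrm{Var}(f)\le\frac4N\,\mathcal E_1(f)+\frac4\Pi\,\mathcal E_2(f). \tag{4}
$$
*In particular, switches and exchanges connect $\mathcal F$.*

The relaxation time of a reversible chain is the reciprocal of its spectral gap.

**Theorem 2.** *Suppose that (2) holds, and let $\tau=\max\{8N,\,32MW/\Pi\}$.*

*(1) Algorithm 1 has relaxation time at most $\tau$. From every starting graph, its law after*
$$
\ell\ge\tau\{x_{++}\log n+\log(1/\varepsilon)\} \tag{5}
$$
*steps is within total variation distance $\varepsilon$ of the uniform law on $\mathcal F$.*

*(2) Every symmetric chain on $\mathcal F$ that changes at most $k$ dyads per step has relaxation time at least $(N+M)/(2k)$.*

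Since $W\le d\,x_{++}$, we always have $\tau=O(x_{++}^2)$. When $W=O(\Pi)$, the two parts of Theorem 2 match up to a constant. The next result shows that this is typical, whether or not the $p_1$ model holds.

**Corollary 1.** *Fix $B\ge2$. Suppose that the dyads are independent, with probabilities satisfying*
$$
\phi/B\le Q^{10}_{ij}\le B\phi,\qquad Q^{11}_{ij}\le B\phi\qquad(i\ne j). \tag{6}
$$
*There is $c_B>0$ such that, if $1/(Bn)\le\phi\le c_B$, then (2) holds with probability tending to one and $\tau=O_P(x_{++})$.*

**Remark 1.** In the $p_1$ model with bounded $\alpha_i$ and $\beta_j$, Corollary 1 covers $-\log n-O(1)\le\theta\le-C$ and $\rho\le|\theta|+O(1)$, for a sufficiently large constant $C$. This includes bounded expected degrees, and networks in which a fixed fraction of the links is mutual. The normal limits of Feng, Tian and Yan (2026) in sparse networks require density above $n^{-1/3}$ and $|\rho|\ll|\theta|$. Condition (2) also permits unbounded heterogeneity. For example, if $U\asymp n$, degrees may range from $0$ to $cn^{1/3}$.

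**Remark 2.** Some condition is needed: the two cyclic orientations of a triangle form a fiber on which no move is allowed. The NP-complete instances of Jiang, Zhang and Towsley (2015) have $2M=\sum_iu_i$, and hence $\Pi=0$.

**Remark 3.** Lemma 1 of the Supplementary Material applies to bipartite graphs. It gives relaxation time $O(N)$ for the ordinary switch chain with $N$ edges and maximum degree at most $\sqrt{N/80}$. This extends the Poincaré inequality of Tikhomirov and Youssef (2023) to irregular degrees and to degrees linear in $n$.

## 4 Testing goodness of fit

For a statistic $S$, the exact conditional $p$-value of the observed graph $x$ is
$$
p^*(x)=\big|\{y\in\mathcal F:S(y)\ge S(x)\}\big|\big/|\mathcal F|.
$$
We approximate it by the parallel method of Besag and Clifford (1989). Run Algorithm 1 for $\ell$ steps from $x$ to reach $y$. From $y$, make $R$ independent runs of $\ell$ steps, ending at $x_1,\ldots,x_R$. Set
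$$
\hat p=\frac{1+|\{k:S(x_k)\ge S(x)\}|}{R+1},
$$
and reject the model if $\hat p\le\alpha_0$.

Under (1), reversibility makes $x,x_1,\ldots,x_R$ exchangeable. The level is therefore at most $\alpha_0$ for every $n$, $\Theta$ and $\ell$, whether or not (2) holds. This known fact gives no guarantee of power, since a chain that never moves has the same property. Theorem 2 and Hoeffding's inequality supply the missing guarantee.

**Corollary 2.** *Let $x$ be any graph satisfying (2), and let $\ell$ satisfy (5). The law of $(x_1,\ldots,x_R)$ is within total variation distance $R\varepsilon$ of that of $R$ independent uniform draws from $\mathcal F$. For every $S$ and $\eta>0$,*
$$
\mathbb P\Big(|\hat p-p^*(x)|>\eta+\frac1{R+1}\Big)\le2e^{-2R\eta^2}+R\varepsilon .
$$

This applies, for example, to any function of the triad census. For an omnibus test we propose
$$
S(x)=\Big\|A-\frac{rs^\top}{N}\Big\|+\Big\|H-\frac{2M\,gg^\top}{G^2}\Big\|, \tag{7}
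$$
with $0/0=0$. We measure the distance of an array of dyad probabilities $Q$ from the model by
$$
\delta(Q)=\inf_\Theta\big\{\|Q^{10}-P_\Theta^{10}\|+\|Q^{11}-P_\Theta^{11}\|\big\},
$$
where $P^{ab}_\Theta$ is the matrix of dyad probabilities under (1), with zero diagonal. For a graph $x$, define $\delta(x)$ by taking $(Q^{10},Q^{11})=(A,H)$.

**Theorem 3.** *Fix $B\ge2$, and let $S$ be given by (7). There is a constant $C_B$ for which the following hold.*

*(1) Let $x$ be any graph with $\Pi\ge\max(Kd^3,nd^2/B)$. If $\delta(x)\ge C_B(\sqrt d\log n+d^2/n)$, then $p^*(x)\le1/n$.*

*(2) Let the dyads be independent and satisfy (6), with $(\log n)/n\le\phi\le c_B$. Suppose that*
$$
\delta(Q)\ge C_B\big(\sqrt{n\phi}\,\log n+n\phi^2\big).
$$
*Then the test with $\varepsilon=1/n$ in (5) and fixed $R\ge1/\alpha_0$ rejects with probability tending to one.*

*(3) Suppose that $n\phi\to\infty$ and $n\phi^3\to0$. For every $\eta>0$ there is $c>0$ such that, for large $n$, every level-$\alpha_0$ test has power at most $\alpha_0+\eta$ against some $Q$ satisfying (6) and $\delta(Q)\ge c\sqrt{n\phi}$.*

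**Remark 4.** When $n\phi^3\to0$, the term $n\phi^2$ is negligible, so parts (2) and (3) match up to the factor $\log n$. No rank, block or smoothness assumption is placed on the alternative. Part (1) concerns individual graphs, so it also applies to alternatives with dependent dyads.

## 5 Discussion

For sparse networks, the conditional distribution underlying the $p_1$ model can be sampled by a local chain with optimal relaxation time. This yields a goodness-of-fit test with finite-sample level, polynomial running time and guaranteed power.

Three limitations remain. First, (2) excludes networks of large constant density and networks with very large hubs. The test keeps its level there, but we prove nothing about its mixing or power. Second, the constant $K$ is large and has not been optimized, and we report no numerical experiments. Third, (5) is of order $x_{++}^2\log n$ in typical cases. A modified logarithmic Sobolev inequality might reduce it to nearly linear order.

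## Supplementary Material

### A.1 Counting moves

Two nodes are *near* if they are equal or joined by a link. A node lies on at most $d$ links and $2d^2$ paths, and at most $d+1$ nodes are near it. A move has two ingredients: two arcs, or an end and a path. Each target contains one node from each ingredient. This gives two facts.

**(F1)** A given pair is a target of at most $d^2$ switches and at most $Cd^3$ exchanges, allowed or not.

**(F2)** A move can be blocked only if a node of one ingredient is near a node of the other. Hence an arc is blocked with at most $Cd^2$ arcs, an end with at most $Cd^3$ paths, and a path with at most $Cd^2$ ends.

We will repeatedly use an elementary observation. If a reversible generator satisfies $\|Lf\|_2^2\ge\lambda\,\mathbb E[-fLf]$ for all $f$, then every nonzero eigenvalue of $-L$ is at least $\lambda$.

We also use an identity for two commuting involutions $\gamma,\gamma'$. On an orbit of four states where both moves are allowed throughout, with values $f_{00},f_{10},f_{01},f_{11}$,
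$$
\sum_{\text{orbit}}\nabla_\gamma f\,\nabla_{\gamma'}f=(f_{00}-f_{10}-f_{01}+f_{11})^2\ge0. \tag{8}
$$
We call such an orbit a *square*.

### A.2 The arcs, given the mutual edges

**Lemma 1.** *Let $F$ be an undirected graph with maximum degree at most $D$, where $D\ge1$. Prescribe out-degrees and in-degrees, each summing to $N\ge80D^2$, with total degree at most $D$ at every node. Let $\mathcal A$ be the set of directed graphs with these degrees that have no loop, no arc on a pair in $F$, and at most one arc on any other pair. Then $\mathcal A$ is nonempty. Under its uniform law, $\mathrm{Var}(f)\le(2/N)\mathcal E_1(f)$, where $\mathcal E_1$ uses the switches that stay in $\mathcal A$.*

*Proof.* Give each node labelled out-stubs and in-stubs according to its degrees. A bijection $\pi$ from out-stubs to in-stubs defines a directed multigraph. Give capacity $0$ to loops $\{v,v\}$ and to pairs in $F$, and capacity $1$ to all other pairs. In this proof, "near" refers to the multigraph together with $F$.

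*Step 1: existence.* Suppose that an arc lies on a pair whose capacity is exceeded. At most $6D^2$ arcs have a node near it. Switch it with any other arc. The two new arcs lie on previously empty pairs of capacity one, and these pairs are distinct unless both old arcs were loops. In either case the total excess over capacity decreases. Repeating this shows that $\mathcal A\neq\emptyset$.

*Step 2: nonzero eigenvalues.* List all pairs, with the loops first. Let $\Omega_k$ be the set of bijections that respect the first $k$ capacities, with its uniform law. For a set $b$ of two out-stubs, let $\pi^b$ be obtained by swapping their images. Call $b$ allowed at $\pi$ if $\pi^b\in\Omega_k$. Define $\nabla_b$, $L=\sum_b\nabla_b$ and the Dirichlet form $\mathcal E$ accordingly. We expand
$$
\|Lf\|_2^2=\mathbb E\sum_{b,b'}\nabla_bf\,\nabla_{b'}f .
$$

First take disjoint $b,b'$, both allowed at $\pi$. If $\pi^{bb'}\in\Omega_k$, they form a square, and these terms have a nonnegative sum by (8). Otherwise both swaps add an arc to the same pair, because their effects on multiplicities are additive. Given $(\pi,b)$, this happens for at most $2D^2$ choices of $b'$. These terms therefore contribute at least $-2D^2\,\mathbb E\sum_b(\nabla_bf)^2$.

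Distinct overlapping $b,b'$ lie in a unique triple $T$ of out-stubs. Call $T$ *complete* at $\pi$ if all six rearrangements of its images lie in $\Omega_k$. On such an orbit the swaps form the graph $K_{3,3}$, whose Laplacian has eigenvalues $0,3,6$. Therefore
$$
\sum_{\text{orbit}}\ \sum_{b\ne b'\subset T}\nabla_bf\,\nabla_{b'}f\ \ge\ \frac12\sum_{\text{orbit}}\ \sum_{b\subset T}(\nabla_bf)^2 .
$$
For an incomplete triple we use the pointwise bound $\sum_{b\ne b'\subset T}\nabla_bf\,\nabla_{b'}f\ge-\sum_{b\subset T}(\nabla_bf)^2$.

Let $b$ be allowed at $\pi$. At most $12D^2$ arcs have a node near one of the nodes of its two arcs. Any other arc gives a complete triple. Indeed, the four remaining rearrangements come from $\pi$ or $\pi^b$ by switching this third arc with an arc of $b$. That places two arcs on empty pairs of capacity one. The pairs coincide only if both switched arcs are loops, and in that case only loop constraints have been imposed so far.

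Adding the terms with $b=b'$, we obtain
$$
\|Lf\|_2^2\ge\Big\{1+\frac{N-2-12D^2}2-12D^2-2D^2\Big\}\,2\mathcal E(f)=(N-40D^2)\,\mathcal E(f).
$$
Every nonzero eigenvalue of $-L$ on $\Omega_k$ is thus at least $N/2$.

*Step 3: connectivity.* Transpositions connect $\Omega_0$. Suppose that $\Omega_k$ is connected, so that its spectral gap is at least $N/2$. If $\Omega_{k+1}$ were disconnected, its smallest component $V$ would have measure $\mu\le1/2$ in $\Omega_k$. A swap from $V$ to $\Omega_k\setminus V$ must violate the new constraint, so it must put an arc on the $(k+1)$th pair. At most $D^2$ swaps do this at any state. Hence
$$
\frac N2\cdot\frac\mu2\le\frac N2\,\mathrm{Var}(1_V)\le\mathcal E(1_V)\le D^2\mu ,
$$
which contradicts $N\ge80D^2$. All the $\Omega_k$ are therefore connected.

In the last of these spaces, every graph in $\mathcal A$ is represented by the same number of bijections. An allowed swap either leaves the graph unchanged or is a switch. Applying the gap bound to functions of the graph proves the lemma. ∎

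From now on assume (2). Lemma 1 with $F=H$ and $D=d$ gives
$$
\mathbb E\,\mathrm{Var}(f\mid H)\le\frac2N\,\mathcal E_1(f). \tag{9}
$$

### A.3 The mutual edges

For a function $f$ of $H$, define $\bar Lf=\mathbb E[L_2f\mid H]$. This is a reversible generator for the marginal law of $H$, with Dirichlet form $\mathcal E_2(f)$. Call a simple undirected graph *admissible* if it has $M$ edges and degree at most $u_i$ at each node $i$. By Lemma 1, the possible values of $H$ are exactly the admissible graphs.

**Lemma 2.** *The generator $\bar L$ is irreducible.*

*Proof.* Let $H$ and $H'$ be admissible, with $H'$ obtained by replacing $\{i,l\}$ by $\{j,l\}$. Then $r_j,s_j\ge1$ under $H$. At least $N/d\ge Kd$ nodes have $r_k\ge1$, and the same holds for $s$. We can therefore choose distinct $k,k'\notin\{i,j,l\}$, adjacent in $H$ to neither $i$ nor $j$, with $r_k,s_{k'}\ge1$.

Insert the arcs $k\to j\to k'$. By Lemma 1 with $D=4d$, the other $N-2$ arcs can be placed so as to avoid $H$, these two arcs, and the pairs $\{j,l\},\{k,i\},\{i,k'\}$. The exchange leading to $H'$ is then allowed. Thus moving one end has positive rate whenever the result is admissible.

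Call a node $v$ *free* if $m_v<u_v$, or equivalently $g_v>0$. Every admissible graph has at least $\Pi/d^2\ge Kd$ free nodes. Given admissible $H\ne H^*$, freeze their common edges and take $\{i,j\}\in H^*\setminus H$.

If $i$ is not free, it has an unfrozen edge $\{i,l\}$. Move its end from $i$ to a free node outside $\{i,j,l\}$ that is not adjacent to $l$. Do the same for $j$. Both $i$ and $j$ are now free.

Take any unfrozen edge $\{k,l\}$ and a free node $w\notin\{i,j,k\}$ adjacent to neither $k$ nor $i$. Replace this edge successively by $\{k,w\}$, $\{i,w\}$ and $\{i,j\}$, omitting the middle step if $k=i$. The number of edges shared with $H^*$ has increased, so iteration reaches $H^*$. ∎

For a function $f$ of $H$, let $f_{ej}$ be its change when the end $e$ is moved to node $j$, set to zero if the result is not admissible. Let $c_{ej}$ count the allowed exchanges of $e$ with paths centred at $j$. Then $L_2f=\sum_{e,j}c_{ej}f_{ej}$.

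**Lemma 3.** *Every function $f$ of $H$ satisfies $\|L_2f-\bar Lf\|_2^2\le Cd^3\,\mathcal E_2(f)$.*

*Proof.* An allowed switch $b$ leaves every $f_{ej}$ unchanged. At each of its four nodes, it replaces one arc by another of the same direction. This identifies the paths with a given centre before and after the switch, and at most $4d$ paths are altered.

An exchange can pass between allowed and blocked in only two ways. Either one of its targets is among the four pairs changed by $b$, or its path is altered and its end is at a node near a node of $b$. By (F1), there are at most $Cd^3$ exchanges of the first kind. There are at most $4d\cdot Cd^2$ of the second. Hence
$$
\sum_{e,j}|\nabla_bc_{ej}|\le Cd^3. \tag{10}
$$

Now fix an allowed exchange whose end is at $i$. A switch can block it only by placing an arc on one of its targets, or by pairing an arc of its path with an arc having a node near $i$. There are at most $Cd^2$ such switches. Thus the negative parts satisfy $\sum_b(\nabla_bc_{ej})_-\le Cd^2c_{ej}$. Switches are reversible given $H$, so
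$$
\mathbb E\Big[\sum_b|\nabla_bc_{ej}|\,\Big|\,H\Big]\le Cd^2\,\mathbb E[c_{ej}\mid H]. \tag{11}
$$

The Cauchy–Schwarz inequality, (10) and (11) give
$$
\mathbb E\sum_b(\nabla_bL_2f)^2\le Cd^3\,\mathbb E\sum_{e,j}f_{ej}^2\sum_b|\nabla_bc_{ej}|\le Cd^5\,\mathcal E_2(f).
$$
Apply (9) to $L_2f$ and use $N\ge d^2$. ∎

**Lemma 4.** *Every function $f$ of $H$ satisfies $\|L_2f\|_2^2\ge(\Pi-Cd^3)\,\mathcal E_2(f)$.*

*Proof.* Label the arcs, the mutual edges, and the two ends of each mutual edge. Every graph has $N!\,M!\,2^M$ labellings, so the law remains uniform. Each link now has two labelled *slots*: a head and a tail, or two ends. A state $\omega$ assigns a node to every slot.

An exchange is a triple $\gamma=(e,h,t)$ consisting of an end, a head and a tail, with $h$ and $t$ at the same node. It swaps that node with the node of $e$ in these three slots. It is an involution wherever it is allowed, and exchanges with disjoint slots commute as maps of assignments.

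Write $L^e=\sum_{h,t}\nabla_{(e,h,t)}$. Then
$$
\|L_2f\|_2^2=\sum_e\|L^ef\|_2^2+\Sigma_1+\Sigma_2 .
$$
Here $\Sigma_1$ and $\Sigma_2$ are sums of $\mathbb E[\nabla_\gamma f\,\nabla_{\gamma'}f]$ over pairs with $e\ne e'$. The sum $\Sigma_1$ contains the pairs with disjoint slots, and $\Sigma_2$ those with $h=h'$ or $t=t'$.

*Step 1: one end.* Let $\bar L^ef$ be the conditional expectation of $L^ef$ given the positions of all ends. Jensen's inequality gives $\|L^ef\|_2\ge\|\bar L^ef\|_2$. With the other ends fixed, $\bar L^e$ is a reversible generator for the position of $e$. Denote its rates by $\bar c(i,j)$, with $\bar c(i,i)=0$.

Let $g'_j=(x_{j+}-m'_j)(x_{+j}-m'_j)$, where $m'_j$ counts the other ends at $j$. When $e$ is at $i$, this is the number of paths with centre $j$, for every $j\ne i$. By (F2) and $g'_i\le d^2$,
$$
\bar c(i,j)\le g'_j,\qquad\sum_j\{g'_j-\bar c(i,j)\}\le Cd^3,\qquad\sum_jg'_j\ge\Pi .
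$$
Let $\chi$ be a nonconstant eigenfunction of $-\bar L^e$ with eigenvalue $\lambda$. Suppose its maximum is at $i$ and its minimum at $i'$. Then
$$
\lambda\{\chi(i)-\chi(i')\}=\sum_j\bar c(i,j)\{\chi(i)-\chi(j)\}+\sum_j\bar c(i',j)\{\chi(j)-\chi(i')\}.
$$
It follows that $\lambda\ge\sum_j\min\{\bar c(i,j),\bar c(i',j)\}\ge\Pi-Cd^3$. Summing over $e$ gives
$$
\sum_e\|L^ef\|_2^2\ge(\Pi-Cd^3)\,\mathcal E_2(f).
$$

*Step 2: disjoint slots.* Squares contribute a nonnegative amount by (8). Fix $\omega$ and an allowed $\gamma$. We count the allowed $\gamma'$ with disjoint slots that do not form a square with it. For such a pair, one of the moves is blocked after the other has been made.

A link used by only one of the two moves keeps its target when the other move is made. This target ceases to be null only if $\gamma$ and $\gamma'$ have a common target at $\omega$. By (F1), that accounts for at most $Cd^3$ choices of $\gamma'$.

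Now consider a link $\{y,w\}$ used by both moves. Say $\gamma$ takes one slot from $y$ to $v$, and $\gamma'$ takes the other from $w$ to $v'$. After either move, the target of this link under the other is $\{v,v'\}$.

This pair is not a target of $\gamma'$ at $\omega$. Indeed, the targets of $\gamma'$ that contain $v'$ join it to neighbours of $w$, whereas $\{v,w\}$ is null because $\gamma$ is allowed. By symmetry, $\{v,v'\}$ is not a target of $\gamma$ either. It can therefore cause a block only if $v'$ is near $v$ in $\omega$.

If the shared link is mutual, then $e'$ is determined, and the path of $\gamma'$ has centre $v'$. This gives at most $(d+1)d^2$ choices. If the shared link is an arc, there are at most $2d$ choices for $(h',t')$, and $e'$ is at $v'$. This gives at most $2d\cdot(d+1)d$ choices.

There are thus at most $Cd^3$ exceptional $\gamma'$ in all. Using $2|ab|\le a^2+b^2$, we obtain $\Sigma_1\ge-Cd^3\mathcal E_2(f)$.

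*Step 3: a shared head or tail.* Such pairs have a common centre $j$. Fix $\omega$ and a node $j$ with $g_j>0$. For heads $h$ and tails $t$ at $j$, put $F_{ht}=\sum_e\nabla_{(e,h,t)}f$. If we temporarily include the pairs with $e=e'$, the sum to be bounded is
$$
\sum_h\Big(\sum_tF_{ht}\Big)^2+\sum_t\Big(\sum_hF_{ht}\Big)^2-\sum_{h,t}F_{ht}^2 .
$$
Drop the second term and divide the first by $r_j\ge1$. The sum is at least
$$
\sum_h\Big\{\frac1{r_j}\Big(\sum_tF_{ht}\Big)^2-\sum_tF_{ht}^2\Big\}
=-\frac1{2r_j}\sum_h\sum_{t,t'}(F_{ht}-F_{ht'})^2 .
$$

Each $\nabla_{(e,h,t)}f$ equals $f_{ej}$ if the move is allowed, and zero otherwise. It can differ from $\nabla_{(e,h,t')}f$ only if $e$ is at a node near the other node of the arc of $t$ or of $t'$. At most $4d^2$ ends have this property. Hence
$$
(F_{ht}-F_{ht'})^2\le4d^2\sum_e\big\{(\nabla_{(e,h,t)}f)^2+(\nabla_{(e,h,t')}f)^2\big\}.
$$
The sum is therefore at least $-4d^2\sum_{e,h,t}(\nabla_{(e,h,t)}f)^2$.

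A given exchange shares a head or tail with at most $d$ exchanges having the same end. Removing the pairs with $e=e'$ thus costs at most $d\sum_{e,h,t}(\nabla_{(e,h,t)}f)^2$. Summing over $j$ and taking expectations gives $\Sigma_2\ge-Cd^2\mathcal E_2(f)$. The three steps prove the lemma. ∎

### A.4 Proofs of Theorems 1 and 2 and Corollary 1

*Proof of Theorem 1.* For functions $f$ of $H$, Lemmas 3 and 4 give
$$
\|\bar Lf\|_2^2=\|L_2f\|_2^2-\|L_2f-\bar Lf\|_2^2\ge\frac\Pi2\,\mathcal E_2(f)
$$
when $K$ is large. By Lemma 2, the spectral gap of $\bar L$ is at least $\Pi/2$.

Now let $f$ be any centred function on $\mathcal F$, and put $\bar f=\mathbb E[f\mid H]$. Choose a function $\psi$ of $H$ with $-\bar L\psi=\bar f$. The gap bound gives $\mathcal E_2(\psi)\le2\|\bar f\|_2^2/\Pi$. Since $L_2\psi-\bar L\psi$ is orthogonal to functions of $H$, Lemma 3 yields
$$
\begin{aligned}
\|\bar f\|_2^2&=-\mathbb E[fL_2\psi]+\mathbb E[(f-\bar f)(L_2\psi-\bar L\psi)]\\
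&\le\big\{\mathcal E_2(f)^{1/2}+(Cd^3)^{1/2}\|f-\bar f\|_2\big\}\,\mathcal E_2(\psi)^{1/2}.
\end{aligned}
$$
For large $K$, it follows that $\|\bar f\|_2^2\le4\mathcal E_2(f)/\Pi+\|f-\bar f\|_2^2$. Add $\|f-\bar f\|_2^2$ to both sides and apply (9) to obtain (4). The indicator of a connected component has both Dirichlet forms equal to zero, so $\mathcal F$ is connected. ∎

*Proof of Theorem 2.* The Dirichlet form of Algorithm 1 is
$$
\frac{\mathcal E_1(f)}{2N(N-1)}+\frac{\mathcal E_2(f)}{8MW},
$$
where the second term is absent if $M=0$. Thus (4) bounds the relaxation time by $\tau$. The chain is lazy and symmetric, so its total variation distance after $\ell$ steps is at most $|\mathcal F|^{1/2}e^{-\ell/\tau}$. Since $|\mathcal F|\le n^{x_{++}}$, part (1) follows.

For part (2), use $\mathbb EL_1A_{ij}=0$. By (F1) and (F2), an arc is created by at most $d^2$ switches, and when present it is destroyed by at least $N/2$. Hence $\mathbb EA_{ij}\le2d^2/N\le1/2$. In the same way, $\mathbb EL_2H_{ij}=0$ gives $\mathbb EH_{ij}\le Cd^3/\Pi\le1/2$.

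The variances of the indicators $A_{ij}$ for $i\ne j$ and $H_{ij}$ for $i<j$ therefore sum to at least $(N+M)/2$. A step that changes at most $k$ dyads changes at most $2k$ of these indicators, so their Dirichlet forms sum to at most $k$. Comparing the two sums proves the claim. ∎

*Proof of Corollary 1.* Expectations here are under $Q$. Chernoff's bound gives $d\le C(n\phi+\log n)$ with probability tending to one.

For each $i$, split the other nodes into two halves. The number of arcs from $i$ to the first half and the number of arcs from the second half to $i$ are independent. Each has mean of order $n\phi$ and variance at most its mean. The Paley–Zygmund inequality then gives $\mathbb E\min(r_i,s_i)\ge cn\phi$, so $\mathbb EU\ge cn^2\phi$.

Resampling one dyad changes it with probability at most $C\phi$, and changes $U$ by at most $2$. The Efron–Stein inequality gives $\mathrm{Var}(U)\le Cn^2\phi$. By (3), with probability tending to one,
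$$
\Pi\ge cn^3\phi^2,\qquad d^3/\Pi\le C\{\phi+(\log n)^3/n\}. \tag{12}
$$
This implies (2) when $c_B$ is small. Finally, $\mathbb EW\le Cn^3\phi^2$, so $W/\Pi=O_P(1)$. ∎

### A.5 Proof of Theorem 3

*Part (1).* Put $\xi=\sqrt d\log n+d^2/n$. Throughout the fiber,
$$
nd^2/B\le G\le nd^2,\qquad N\ge nd/B,\qquad2M\le nd .
$$

*Step 1: concentration.* We use the symmetrization argument of Huang and Tropp (2021). Let $Z(x)$ be the symmetric $3n\times3n$ block-diagonal matrix with blocks $\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$ and $H$. Give each switch rate $1/N$ and each exchange rate $1/\Pi$.

The total rate of moves involving a given node is at most $d+C(dG+Md^2)/\Pi\le Cd$. For each move $\gamma$, the matrix $(\nabla_\gamma Z)^2$ is at most a constant times the coordinate projection onto the nodes involved. Therefore
$$
\sum_\gamma\mathrm{rate}(\gamma)\,(\nabla_\gamma Z)^2\preceq Cd\,I. \tag{13}
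$$

For symmetric matrices $Y,Y'$ and an integer $q\ge1$,
$$
\mathrm{tr}\big[(Y^q-Y'^q)^2\big]\le q^2\,\mathrm{tr}\big[(Y-Y')^2(Y^{2q-2}+Y'^{\,2q-2})\big]. \tag{14}
$$
To see this, expand both sides in eigenbases of $Y$ and $Y'$, and use the scalar inequality for each pair of eigenvalues.

Take $Y=Z(x)-Z(x')$ with $x,x'$ independent and uniform on $\mathcal F$. For odd $q$, symmetry gives $\mathbb EY^q=0$. Inequality (4) tensorizes to $\mathcal F\times\mathcal F$. Apply it to every entry of $Y^q$, and then use (14), reversibility and (13). This gives
$$
\mathbb E\,\mathrm{tr}\,Y^{2q}\le Cq^2d\;\mathbb E\,\mathrm{tr}\,Y^{2q-2}.
$$
By Hölder's inequality, $\mathbb E\,\mathrm{tr}\,Y^{2q}\le3n(Cq^2d)^q$. Take $q$ of order $\log n$. The inequalities of Jensen and Markov show that all but a fraction $1/n$ of the graphs $x\in\mathcal F$ satisfy
$$
\mathbb E_{x'}\|Z(x)-Z(x')\|\le C\sqrt d\log n. \tag{15}
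$$

*Step 2: centring.* Summing the formal changes over all moves, allowed or not, gives
$$
L_1A=rs^\top-NA+E_1,\qquad L_2H=mg^\top+gm^\top-2GH+E_2,
$$
where $E_1$ and $E_2$ remove the blocked moves. By (F2), the absolute row and column sums are at most $Cd^3$ for $E_1$ and $Cd^4$ for $E_2$. The same bounds hold for their operator norms. Define
$$
\Psi_1=A-\frac{rs^\top}N,\qquad\Psi_2=\frac{2GH-mg^\top-gm^\top}{nd^2}.
$$
Since $\mathbb EL_1A=\mathbb EL_2H=0$, we have $\|\mathbb E\Psi_k\|\le Cd^2/n$ for $k=1,2$.

For two graphs in the fiber, with primes marking the second,
$$
r-r'=s-s'=m'-m,\qquad\|m-m'\|_2\le\sqrt n\,\|H-H'\|,
$$
$$
\|g-g'\|_2\le d\,\|m-m'\|_2,\qquad|G-G'|\le\sqrt n\,\|g-g'\|_2 .
$$
Also, $r,s,m$ have norm at most $d\sqrt n$, while $\|g\|_2\le d^2\sqrt n$ and $\|H\|\le d$. Hence $\|\Psi_k-\Psi_k'\|\le C\|Z-Z'\|$. Every graph satisfying (15) therefore has $\|\Psi_1\|+\|\Psi_2\|\le C\xi$.

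Applying $\Psi_2$ to the all-ones vector gives $\|m-2Mg/G\|_2\le C\xi\sqrt n$. Substituting $2Mg/G$ for $m$ in $\Psi_2$ then gives $\|H-2Mgg^\top/G^2\|\le C\xi$. Thus $S\le C\xi$ on all but a fraction $1/n$ of the fiber.

*Step 3: distance from the model.* The $p_1$ model is characterized by the odds
$$
\frac{P^{10}_{ij}}{P^{00}_{ij}}=a_ib_j,\qquad\frac{P^{11}_{ij}}{P^{00}_{ij}}=\mu_i\mu_j,\qquad\mu_i=e^{\rho/2}a_ib_i . \tag{16}
$$
Take $a_i=r_i$, $b_j=s_j/N$ and $e^\rho=2MN^2/G^2$, treating zero values as limits. The odds are then the entries of the two fitted matrices in (7), and are at most $Cd/n$. The corresponding probabilities differ from these entries by at most $Cd^2/n^2$ off the diagonal, and by at most $Cd/n$ on it.

Hence $\delta(x)\le S(x)+Cd^2/n$ for every $x\in\mathcal F$. If $\delta(x)\ge C_B\xi$ with $C_B$ large, then $S(x)$ exceeds the bound in Step 2, and $p^*(x)\le1/n$.

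*Part (2).* Here $d\le Cn\phi$ with probability tending to one. By (12), the degree condition of part (1) then holds with a larger constant in place of $B$.

We use the matrix Bernstein inequality (Tropp, 2012). If $Y_k$ are independent centred $n\times n$ matrices with $\|Y_k\|\le2$, and both $\|\sum\mathbb EY_kY_k^\top\|$ and $\|\sum\mathbb EY_k^\top Y_k\|$ are at most $v$, then
$$
\mathbb P\Big(\Big\|\sum_kY_k\Big\|\ge t\Big)\le2n\exp\Big\{-\frac{t^2}{2v+4t/3}\Big\}.
$$
With one summand per dyad and $v=Cn\phi$, this gives $\|A-Q^{10}\|+\|H-Q^{11}\|\le C\sqrt{n\phi\log n}$ with probability tending to one. Thus $\delta(X)\ge\delta(Q)-C\sqrt{n\phi\log n}$. After enlarging $C_B$, part (1) gives $p^*(X)\le1/n$. By Corollary 2, $\hat p=1/(R+1)$ with conditional probability at least $1-2R/n$.

*Part (3).* We use the standard second-moment argument for a planted partition; compare Mossel, Neeman and Sly (2015). Let $P$ give probability $\phi$ to each of the three non-null states of every dyad. This is a $p_1$ law. For $\sigma\in\{-1,1\}^n$, define $Q_\sigma$ by
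$$
Q^{10}_{ij}=\phi,\qquad Q^{11}_{ij}=\phi(1+\lambda\sigma_i\sigma_j),\qquad\lambda=c_0/\sqrt{n\phi}.
$$
It satisfies (6) for large $n$.

Put $\kappa=\lambda^2\phi^2\{1/\phi+1/(1-3\phi)\}\le2c_0^2/n$. For independent uniform $\sigma,\sigma'$, the likelihood ratio of the mixture over $\sigma$ has second moment
$$
\mathbb E\prod_{i<j}(1+\kappa\,\sigma_i\sigma_j\sigma'_i\sigma'_j)\le\mathbb E\exp\Big\{\frac\kappa2\Big(\sum_i\sigma_i\sigma_i'\Big)^2\Big\}\le(1-2c_0^2)^{-1/2}.
$$
For small $c_0$, every level-$\alpha_0$ test therefore has average power at most $\alpha_0+\eta/2$. With probability tending to one, $\sigma$ has at least $0.4n$ entries of each sign. It remains to bound $\delta(Q_\sigma)$ from below for such $\sigma$.

We need only consider laws $P_\Theta$ within distance $n\phi$ of $Q_\sigma$. These satisfy $\sum_{i\ne j}(1-P^{00}_{ij})\le Cn^2\phi$. In (16), let $a_*,b_*,\mu_*$ be the $\lceil n/20\rceil$th largest entries of $a,b,\mu$. At least $cn^2$ pairs have $a_ib_j\ge a_*b_*$, so $a_*b_*\le C\phi$. Likewise $\mu_*^2\le C\phi$.

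Let $V$ be the set of nodes that exceed none of these three values. It contains at least $n/4$ nodes of each sign. On $V\times V$ all odds are at most $C\phi$, so $P^{11}_\Theta$ is within $C(n\phi^2+\phi)$ of the rank-one matrix $\mu\mu^\top$ in operator norm.

On the same set, $Q^{11}_\sigma$ is within $2\phi$ of $\phi(\mathbf 1\mathbf 1^\top+\lambda\sigma\sigma^\top)$. This matrix dominates $\lambda\phi(\mathbf 1\mathbf 1^\top+\sigma\sigma^\top)$, whose second eigenvalue is at least $\lambda n\phi/2$. Since $n\phi\to\infty$ and $n\phi^3\to0$,
$$
\delta(Q_\sigma)\ge\lambda n\phi/2-C(n\phi^2+\phi)\ge c_0\sqrt{n\phi}/4
$$
for large $n$. ∎
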